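\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{A simple proof of the convergence of Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a non-collapsed pointed Gromov-Hausdorff limit $X$ of complete polarized K\"ahler manifolds with $\Ric\geq-\Lambda$. S.~Zhou proved that, along a subsequence, the polarizations converge, and so do the $m$-th Bergman kernels for all $m>\Lambda/2\pi$.

We give a more elementary proof of this theorem. The singular set of $X$ is cut off by means of its own holomorphic equations, at the cost of one integration by parts on the smooth manifolds. This removes from the argument the Cheeger-Jiang-Naber volume estimate and the regularity theory of the codimension two stratum. Resolution of singularities is not needed either.
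\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\LL,h)$ be a holomorphic line bundle with a continuous Hermitian metric, defined on the regular part $X_{reg}$ of a normal complex space $X$, and fix a Radon measure $\mu$. Write $H^0_{L^2}(X,\LL^m)$ for the space of holomorphic sections $s$ of $\LL^m$ on $X_{reg}$ with $\|s\|^2=\int_{X_{reg}}|s|^2d\mu<\infty$. The $m$-th Bergman kernel is the function
\begin{equation}\label{defrho}
\rho_{X,m}(x)=\sup\left\{|s(x)|^2:\ s\in H^0_{L^2}(X,\LL^m),\ \|s\|\leq1\right\}.
\end{equation}
Suppose that near each point of $X$ some power $(\LL^D,h^D)$ extends across the singular set $X_{sing}$, with a local frame $\sigma$. By normality $s^D/\sigma^m$ extends holomorphically. Hence $|s|$ extends to a continuous function on $X$, and \eqref{defrho} defines $\rho_{X,m}$ at the singular points too.

We call $(M,\omega,\LL,h)$ a polarized K\"ahler manifold if $\omega$ is a complete K\"ahler metric and $\Ric(h)=2\pi\omega$. On a fixed compact polarized manifold, the behaviour of the kernel as $m\to\infty$ is described by the work of Tian \cite{T1}, Zelditch \cite{Ze} and others. The problem of fixing $m$ and letting the manifold degenerate arose in Tian's work on K\"ahler-Einstein metrics \cite{T2,T3}. It is closely tied to the partial $C^0$-estimate, which was proved by Donaldson-Sun \cite{DS1} under two-sided Ricci bounds and by Liu-Sz\'ekelyhidi \cite{LS} under a lower bound.

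Throughout the paper, $(M_l,\omega_l,\LL_l,h_l,p_l)$ is a sequence of pointed polarized K\"ahler manifolds of dimension $n$, possibly noncompact, with
$$\Ric(\omega_l)\geq-\Lambda\omega_l,\qquad \Vol(B_1(p_l))\geq v$$
for constants $\Lambda,v>0$, which converges in the pointed Gromov-Hausdorff sense to $(X,d,p)$. As in \cite{Z}, we assume that the subsequence provided by \cite{LS} has been taken, so that the complex structures converge to a normal complex structure on $X$; see Section \ref{complexsection}. (Dai-Liu \cite{DL} have recently constructed such a structure on $X$ without a polarization.) On every space, $\mu$ is the $2n$-dimensional Hausdorff measure. Our purpose is to reprove the main theorem of Zhou \cite{Z}.

\begin{thm}[\cite{Z}, Theorem 1.1]\label{main}
After passing to a subsequence, the following hold.
\begin{enumerate}[\upshape(1)]
\item On $X_{reg}$, the bundles $(\LL_l,h_l)$ converge to a holomorphic line bundle $\LL_\infty$ with a continuous Hermitian metric $h_\infty$. Every $x\in X$ has a neighborhood to which some power $(\LL_\infty^D,h_\infty^D)$ extends as a Hermitian holomorphic line bundle.
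\item For every integer $m>\frac{\Lambda}{2\pi}$, every $x\in X$ and every sequence $M_l\ni x_l\to x$,
$$\lim_{l\to\infty}\rho_{M_l,m}(x_l)=\rho_{X,m}(x).$$
\end{enumerate}
\end{thm}

\begin{rmk}
The limit in (2) can fail when $2\pi m=\Lambda$, already for curves of genus two \cite[Example 4.5]{Z}. For the continuity of Bergman kernels in flat families, see Wang-Zhou \cite{WZ}.
\end{rmk}

The main point is to approximate a holomorphic section on $X$ by holomorphic sections on $M_l$. The general method is to cut the section off near $X_{sing}$, move it to $M_l$, and correct it by H\"ormander's estimate. This method comes from Tian \cite{T2} and Donaldson-Sun \cite{DS1,DS2}; it is also the method of \cite{Z}, and we keep it. In \cite{Z} the cut-off is a function of the distance to $X_{sing}$. Its energy is estimated by combining the Cheeger-Jiang-Naber theorem \cite{CJN} with the fact, from \cite{LS}, that $X$ is a complex manifold wherever a tangent cone splits off $\mathbb R^{2n-2}$. In addition, an extremal section on $X$ is constructed using resolution of singularities, and values at singular points are controlled by Moser iteration for sections and their covariant derivatives.

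Our proof differs in two ways. First, we need no metric information about $X_{sing}$. Its local equations $f$ are limits of holomorphic functions on $M_l$. There $-\log|f|$ is positive and superharmonic, so its logarithm is bounded in $W^{1,2}$, uniformly in $l$. This gives the cut-off (Lemma \ref{capacity}). Second, we treat a section only through the holomorphic functions $s^D/\sigma^m$. Scalar estimates then handle regular and singular points together. Since we approximate every section, no extremal section has to be found.

Apart from the setting itself, we use the local partial $C^0$-estimate of \cite{LS} and the Cheeger-Colding theorems on volume convergence and tangent cones, as \cite{Z} does. The remaining tools are classical. The appendix of \cite{LS} shows how to obtain the results of that paper without \cite{CJN}, so the theorem does not depend on \cite{CJN} even indirectly.

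Cut-offs of $\log\log$ type are not new. For a fixed K\"ahler current with bounded potentials on a projective variety, see Song \cite[Lemma 3.7]{So}, where the argument is attributed to Sturm; see also \cite{T3}. The integration by parts that we use is Moser's logarithmic estimate \cite{Mo}. What we add is the observation that it applies directly and uniformly on the manifolds $M_l$, and that this is enough for Theorem \ref{main}. The construction of $\LL_\infty$ is that of \cite[Proposition 3.1]{Z}, rearranged.

Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{bundlesection} proves part (1) of Theorem \ref{main}, and Section \ref{kernelsection} proves part (2).

\section{Preliminaries}\label{prelim}

\subsection{Gromov-Hausdorff limits}

We realize the convergence by a metric $d$ on the disjoint union
$$Z=X\sqcup M_1\sqcup M_2\sqcup\cdots$$
which restricts to the given metric on each piece. Thus each $M_l$ is open in $Z$, $p_l\to p$, every point of $X$ is the limit of a sequence $x_l\in M_l$, and every bounded sequence $x_l\in M_l$ subconverges to a point of $X$. Closed bounded subsets of $Z$ are compact. Locally uniform convergence of continuous functions on $M_l$ to a function on $X$ now just means continuity on $Z$.

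Put $Z^\circ=Z\setminus X_{sing}$, and $A_l=A\cap M_l$ for $A\subset Z$. Balls centred on $M_l$ are taken in $M_l$, and balls centred on $X$ are taken in $Z$. We write $\|\cdot\|_l$ for the $L^2$ norm on $M_l$. Deleting finitely many $M_l$ from a neighborhood of $x\in X$ leaves a neighborhood of $x$, so local constructions need only be made for large $l$. If $A$ is compact, then any neighborhood of $A\cap X$ contains $A_l$ for all large $l$.

By volume comparison, if $x_l\to x$ and $r>0$, then $\Vol(B_r(x_l))$ is bounded above and away from zero. By \cite[Theorems 5.2 and 5.9]{CC}, all tangent cones of $X$ are metric cones, and
\begin{equation}\label{volume}
\lim_{l\to\infty}\int_{M_l}\varphi\,d\mu=\int_X\varphi\,d\mu\qquad\text{for all }\varphi\in C_c(Z).
\end{equation}
In particular, nonempty open subsets of $X$ have positive measure.

We use the Cheng-Yau gradient estimate \cite{CY}, the Li-Schoen mean value inequality \cite{LiS} and Buser's Poincar\'e inequality \cite{Bu}, \cite[Section 5.6]{SC}. For concentric balls $B_r\subset B_{2r}$ in $M_l$, they read
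\begin{align}
\sup_{B_r}|\nabla u|&\leq C\Big(\sup_{B_{2r}}|u|+|a|\Big)&&\text{if $\Delta u=a$ is constant on $B_{2r}$},\label{gradient}\\
\sup_{B_r}|f|^q&\leq\frac{C}{\Vol(B_{2r})}\int_{B_{2r}}|f|^q\,d\mu&&\text{if $f$ is holomorphic on $B_{2r}$ and $0<q\leq2$},\label{mean}\\
\int_{B_r}|u-\bar u|^2d\mu&\leq C\int_{B_r}|\nabla u|^2d\mu&&\text{if $\bar u$ is the average of $u$ over $B_r$}.\label{poincare}
\end{align}
Here $C$ depends only on $n,\Lambda,r,q$. For $a\neq0$, \eqref{gradient} is the usual estimate for the harmonic function $u-a\tau^2/2$ on $B_{2r}\times\mathbb R$.

\subsection{Convergence of complex structures}\label{complexsection}

We call a function on an open set $V\subset Z$ \emph{holomorphic} if it is continuous, and its restrictions to each $V_l$ and to $V\cap X_{reg}$ are holomorphic. By normality it is then holomorphic on $V\cap X$. In this language, the convergence of complex structures in \cite[Section 2.2]{Z} says the following.
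\begin{enumerate}[(C1)]
\item Each $x\in X$ has a neighborhood $V\subset Z$ with a holomorphic map $F:V\to\C^N$ that is injective on $V\cap X$.
\item If $x\in X_{reg}$, one can take $N=n$, with $F$ a chart on $V\cap X$ and on each $V_l$.
\end{enumerate}
Normalize $F(x)=0$. For small $r>0$, injectivity gives $c>0$ such that $|F|>c$ on the sphere $\{d(x,\cdot)=r\}$ in $X$, hence also in $M_l$ for large $l$. Let $U=B_r(x)\cap\{|F|<c\}$, with finitely many $M_l$ deleted. Then $F$ maps $U\cap X$ and each $U_l$ \emph{properly} to the ball $\mathbb B\subset\C^N$ of radius $c$. In case (C2) these maps are therefore biholomorphic, and the inverses of $F|_{U_l}$ converge locally uniformly to the inverse of $F|_{U\cap X}$. We then call $U$ a \emph{coordinate neighborhood}. Such neighborhoods can be taken arbitrarily small.

\begin{lmm}\label{montel}
Let $V\subset Z$ be open, and let $u$ be a smooth function on $V\setminus X$ that is bounded near each point of $V\cap X$. Suppose that $\Delta u$ is a constant independent of $l$. Then, after passing to a subsequence, $u$ extends continuously to $V$. If $u$ is holomorphic on each $V_l$, the extension is holomorphic.
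\end{lmm}

\begin{proof}
By \eqref{gradient}, the functions $u|_{V_l}$ are uniformly Lipschitz near each point of $V\cap X$, so the Arzel\`a-Ascoli theorem applies. The last assertion is Weierstrass' theorem, applied in coordinate neighborhoods.
\end{proof}

We need the local partial $C^0$-estimate only in the following weak form. The original statement gives a section whose norm is close to a Gaussian.

\begin{prop}[\cite{LS}, Proposition 3.1]\label{partial}
Given $n$ and $\nu>0$, there are $\epsilon>0$ and $K\in\mathbb N$ such that the following holds. Let $(M,\omega,\LL,h)$ be an $n$-dimensional polarized K\"ahler manifold with $\Ric(\omega)>-\epsilon\omega$ and $\Vol(B_1(y))>\nu$. If $B_{1/\epsilon}(y)$ is $\epsilon$-close in the Gromov-Hausdorff sense to the ball of the same radius about the vertex of a metric cone, then for some $1\leq j\leq K$ the bundle $\LL^j$ has a holomorphic section $\sigma$ with $\frac12\leq|\sigma|\leq2$ on $B_{1/K}(y)$.
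\end{prop}

\subsection{The \texorpdfstring{$L^2$}{L2} estimate}

The bundle $\LL_l^m\otimes K_{M_l}^{-1}$ has curvature at least $(2\pi m-\Lambda)\omega_l$, and $M_l$ is complete. H\"ormander's theorem \cite[Chapter VIII]{De} therefore takes the following form.

\begin{prop}\label{hormander}
Let $2\pi m>\Lambda$, and let $P_l$ be the orthogonal projection onto $H^0_{L^2}(M_l,\LL_l^m)$. Every compactly supported Lipschitz section $u$ of $\LL_l^m$ satisfies
$$\|u-P_lu\|_l^2\leq(2\pi m-\Lambda)^{-1}\|\dbar u\|_l^2.$$
\end{prop}

\section{Limits of polarizations}\label{bundlesection}

In this section we assemble the bundles $\LL_l$ into one bundle on $Z^\circ$. We begin with local frames.

\begin{lmm}\label{frames}
Each $x\in X$ has a neighborhood $V\subset Z$, an integer $D\geq1$ and holomorphic sections $\sigma$ of $\LL_l^D$ on the sets $V_l$, such that $\log|\sigma|$ is bounded on $V\setminus X$. If $x\in X_{reg}$, one can take $D=1$.
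\end{lmm}

\begin{proof}
Let $x_l\to x$. By volume comparison there is $\nu>0$ such that the unit ball about $x_l$ in $(M_l,k\omega_l)$ has volume greater than $\nu$, for all $l$ and all $k\geq1$. Take $\epsilon$ and $K$ from Proposition \ref{partial}. Since the tangent cones at $x$ are metric cones, there is an integer $k>\Lambda/\epsilon$ such that the proposition applies to $(M_l,k\omega_l,\LL_l^k,h_l^k)$ at $x_l$ for all large $l$. Raising the resulting section to the power $K!/j$ gives $\sigma$, with $D=k\cdot K!$.

If $x\in X_{reg}$, shrink $V$ to a coordinate neighborhood. Each $V_l$ is then simply connected, so $\sigma$ has a holomorphic $D$-th root on it.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} (1):}
Choose countably many triples $(V^a,D_a,\sigma_a)$ as in Lemma \ref{frames}, so that the $V^a$ cover $X$ and those with $D_a=1$ cover $X_{reg}$. The functions
$$\log|\sigma_a|\ \text{ on }V^a\setminus X,\qquad \sigma_a^{D_b}/\sigma_b^{D_a}\ \text{ on }(V^a\cap V^b)\setminus X$$
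are bounded. The first have constant Laplacian, because $\Ric(h_l)=2\pi\omega_l$. The second are holomorphic and bounded away from zero. By Lemma \ref{montel} and a diagonal argument, all of them extend continuously to $V^a$, respectively $V^a\cap V^b$, along one subsequence. We fix this subsequence from now on.

The cocycle relations and the compatibility with the norms pass to the limit. So the $\sigma_a$ with $D_a=1$ are local frames for a continuous Hermitian line bundle $(\LL,h)$ on $Z^\circ$, with holomorphic transition functions, which equals $(\LL_l,h_l)$ on $M_l$. Let $(\LL_\infty,h_\infty)$ be its restriction to $X_{reg}$. The norms and the transition functions of these frames converge, which is the meaning of $(\LL_l,h_l)\to(\LL_\infty,h_\infty)$.

For arbitrary $a$, the quotients $\sigma_a/\sigma_b^{D_a}$ with $D_b=1$ extend $\sigma_a$ to a holomorphic frame of $\LL^{D_a}$ on $V^a\cap Z^\circ$. Its norm extends to a positive continuous function on $V^a$. Hence $(\LL_\infty^{D_a},h_\infty^{D_a})$ extends to $V^a\cap X$ as the trivial bundle with frame $\sigma_a$.
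\qed

\begin{rmk}
Condition (C2) is part of the setting of \cite{Z}. For completeness, we recall why it holds when the map $F$ in (C1) embeds $V\cap X$, as it does in the construction of \cite{DS2,LS}. The argument is that of \cite[Section 2.2]{DS2}. At a regular point, $n$ components $z$ of $F$ form a chart on $X$, and $z:U_l\to\mathbb B$ is proper as above. Its fibres are finite, because the first part of Lemma \ref{frames} gives the strictly plurisubharmonic function $-\log|\sigma|$. So it suffices to show that the degree is one. Take $y\in U\cap X$ with a Euclidean tangent cone, and $y_l\to y$. By \cite[Theorem 1.4]{LS} there are holomorphic charts $w_l$ centred at $y_l$, on balls of a fixed radius, which distort distances by a small fraction of that radius. Along a subsequence, $w_l\to w$, and $z\circ w_l^{-1}\to G$ on a fixed ball about $0$. Since $G\circ w=z$ is injective on $X$, the map $G$ is injective. Hence $z$ is injective on a ball of fixed radius about $y_l$. The whole fibre of $z|_{U_l}$ through $y_l$ tends to $y$, so it consists of one unramified point.
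\end{rmk}

\section{Convergence of Bergman kernels}\label{kernelsection}

Fix $m\geq1$. Let $\mathcal B_l$ and $\mathcal B_\infty$ be the closed unit balls of $H^0_{L^2}(M_l,\LL_l^m)$ and $H^0_{L^2}(X,\LL_\infty^m)$. We say that holomorphic sections $s_l$ on $M_l$ \emph{converge} to a holomorphic section $s$ on $X_{reg}$ if together they form a continuous section of $\LL^m$ on $Z^\circ$ whose norm is continuous on all of $Z$. We will show that $\mathcal B_\infty$ is exactly the set of limits of elements of $\mathcal B_l$. One inclusion holds for every $m$.

\begin{lmm}\label{compact}
Every sequence $s_l\in\mathcal B_l$ has a subsequence converging to some $s\in\mathcal B_\infty$.
\end{lmm}

\begin{proof}
The holomorphic functions $f_a=s_l^{D_a}/\sigma_a^m$ satisfy $\int_{V^a_l}|f_a|^{2/D_a}d\mu\leq C_a$. By \eqref{mean} they are bounded near each point of $V^a\cap X$. By Lemma \ref{montel}, along a subsequence every $f_a$ extends holomorphically to $V^a$. Those with $D_a=1$ define the limit $s$ on $X_{reg}$. The formula $|f_a|^{1/D_a}|\sigma_a|^{m/D_a}$ for the norm shows that it is continuous on $Z$. Finally, \eqref{volume} gives $\int_X\varphi|s|^2d\mu\leq1$ for all $\varphi\in C_c(Z)$ with $0\leq\varphi\leq1$. Hence $\|s\|\leq1$.
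\end{proof}

The other inclusion rests on the next lemma, which says that $X_{sing}$ has zero capacity as seen from the manifolds $M_l$.

\begin{lmm}\label{capacity}
Let $E\subset X_{sing}$ be compact and let $\epsilon>0$. There is a continuous function $\beta:Z\to[0,1]$, Lipschitz on each $M_l$ and equal to $1$ on a neighborhood of $E$, such that
$$\|\beta\|_l+\|\nabla\beta\|_l\leq\epsilon\qquad\text{for all large }l.$$
\end{lmm}

\begin{proof}
Let $x\in E$, and take $F$ and $U$ as in Section \ref{complexsection}. By the proper mapping theorem $F(U\cap X_{sing})$ is analytic in $\mathbb B$, so near $0$ it is the zero set of a holomorphic map $g$ with values in some $\C^k$. Put $f=g\circ F$. For small $r$, the map $f$ is holomorphic on $B_{4r}(x)\subset Z$ and satisfies $|f|\leq\frac13$ there. Since $F$ is injective on $X$, the zero set of $f$ in $B_{4r}(x)\cap X$ is exactly $B_{4r}(x)\cap X_{sing}$. For $0<\delta<\frac19$ define
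$$u=-\log(|f|^2+\delta)>1,\qquad w=\log u>0.$$
We claim that
\begin{equation}\label{loglog}
\int_{B_r(x)\cap M_l}\left(w^2+|\nabla w|^2\right)d\mu\leq C
\end{equation}
for all large $l$, with $C$ independent of $l$ and $\delta$.

On $M_l$ the function $u$ is smooth and superharmonic, so $\Delta w\leq-|\nabla w|^2$. Let $x_l\to x$, and let $\eta$ be an $r^{-1}$-Lipschitz function on $M_l$ that equals $1$ on $B_{2r}(x_l)$ and vanishes outside $B_{3r}(x_l)$. Then
$$\|\eta\nabla w\|_l^2\leq-\int_{M_l}\eta^2\Delta w\,d\mu=2\int_{M_l}\eta\langle\nabla\eta,\nabla w\rangle\,d\mu\leq2\|\nabla\eta\|_l\,\|\eta\nabla w\|_l.$$
So $\nabla w$ is bounded in $L^2(B_{2r}(x_l))$. By \eqref{poincare}, so is $w-\bar w$, where $\bar w$ is the average of $w$ over this ball. As $X_{reg}$ is dense in $X$, there is a ball $B_{r'}(y)\subset B_r(x)$, with $y\in X_{reg}$, on which $|f|$ has a positive lower bound. On this ball $w$ is bounded independently of $\delta$, and its intersection with $M_l$ has volume bounded away from zero. Hence $\bar w$ is bounded, and \eqref{loglog} follows.

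Now cover $E$ by finitely many such balls $B_{r_i}(x_i)$, with associated functions $w_i$. Choose Lipschitz functions $\theta_i\geq0$ on $Z$, with compact support in $B_{r_i}(x_i)$, such that $\sum_i\theta_i\geq1$ on $E$. Set
$$T=\log\log(1/\delta),\qquad \beta=\min\Big\{1,\ \frac2T\sum_i\theta_iw_i\Big\}.$$
Each $w_i$ equals $T$ on $X_{sing}\cap B_{r_i}(x_i)$, so $\beta=1$ near $E$. By \eqref{loglog} we have $\|\beta\|_l+\|\nabla\beta\|_l\leq C'/T$ for large $l$, with $C'$ independent of $\delta$. Take $\delta$ small.
\end{proof}

\begin{prop}\label{approx}
If $2\pi m>\Lambda$, then every $s\in\mathcal B_\infty$ is the limit of a sequence $s_l\in\mathcal B_l$.
\end{prop}

\begin{proof}
We first extend $s$ to $Z^\circ$. Each point of $Z^\circ$ has a neighborhood with a holomorphic section $t_i$ of $\LL^m$ that agrees with $s$ on $X$. Indeed, at a point of $M_l$ we may take the zero section on $M_l$. At a point of $X_{reg}$, take a coordinate neighborhood $U\subset V^a$ with $D_a=1$ and write $s=g(F)\sigma_a^m$ on $U\cap X$; the same formula defines $t_i$ on $U$. Let $\{\theta_i\}$ be a locally finite, locally Lipschitz partition of unity subordinate to this cover of $Z^\circ$, and put $t=\sum_i\theta_it_i$. This is a continuous section, equal to $s$ on $X_{reg}$. Near a point of $X_{reg}$ in the domain of $t_j$, we have almost everywhere on $M_l$
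$$\dbar t=\sum_i\dbar\theta_i\otimes(t_i-t_j),$$
and the continuous sections $t_i-t_j$ vanish on $X$. Therefore, for every compact $A\subset Z^\circ$,
\begin{equation}\label{tprops}
\|\dbar t\|_{L^2(A_l)}\to0,\qquad
\limsup_{l\to\infty}\|t\|_{L^2(A_l)}\leq1,\qquad
\limsup_{l\to\infty}\,\sup_{A_l}|t|\leq\sup_{A\cap X}|s|.
\end{equation}
The second statement follows from \eqref{volume}, and the third from the continuity of $t$.

Next we cut off. Fix an integer $k\geq1$. Let $S$ be the maximum of the continuous function $|s|$ on $\bar B_{2k}(p)\cap X$. Take $\beta_k$ from Lemma \ref{capacity}, with $E=\bar B_{2k}(p)\cap X_{sing}$ and $\epsilon=\frac{1}{k(1+S)}$. Let $\psi_k:Z\to[0,1]$ be $\frac1k$-Lipschitz, equal to $1$ on $B_k(p)$ and to $0$ outside $B_{2k}(p)$. The support $A$ of $\chi_k=\psi_k(1-\beta_k)$ is a compact subset of $Z^\circ\cap\bar B_{2k}(p)$, and
$$\|\dbar(\chi_kt)\|_l\leq\|\dbar t\|_{L^2(A_l)}+\frac1k\|t\|_{L^2(A_l)}+\|\nabla\beta_k\|_l\,\sup_{A_l}|t|.$$
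By \eqref{tprops} there is an integer $l_k$ such that, for all $l\geq l_k$,
\begin{equation}\label{cutprops}
\|\chi_kt\|_l\leq1+\frac1k,\qquad\|\dbar(\chi_kt)\|_l\leq\frac2k,\qquad\|\beta_k\|_l\leq\frac1k.
\end{equation}

Finally we project. We may assume $l_1<l_2<\cdots$. Put $s_l=0$ for $l<l_1$, and
$$s_l=\frac{k}{k+1}\,P_l(\chi_kt)\qquad\text{for }l_k\leq l<l_{k+1}.$$
By \eqref{cutprops} and Proposition \ref{hormander}, $s_l\in\mathcal B_l$ and $\|s_l-\chi_kt\|_l\to0$ as $l\to\infty$. On $B_k(p)$ we have $t-\chi_kt=\beta_kt$. So the last inequality in \eqref{cutprops} gives
$$\int_{M_l}\varphi\,|s_l-t|^2d\mu\to0\qquad\text{for all }\varphi\in C_c(Z^\circ).$$
If a subsequence of $s_l$ converges to $s'$, then \eqref{volume} yields $\int_X\varphi\,|s'-s|^2d\mu=0$ for all such $\varphi$, so $s'=s$. By Lemma \ref{compact}, the whole sequence converges to $s$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} (2):}
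Let $x_l\to x\in X$. For any $s\in\mathcal B_\infty$, Proposition \ref{approx} gives $s_l\in\mathcal B_l$ with
$$|s(x)|^2=\lim_{l\to\infty}|s_l(x_l)|^2\leq\liminf_{l\to\infty}\rho_{M_l,m}(x_l).$$
Hence $\rho_{X,m}(x)\leq\liminf_l\rho_{M_l,m}(x_l)$. Conversely, let $b<\limsup_l\rho_{M_l,m}(x_l)$. Along a subsequence there are $s_l\in\mathcal B_l$ with $|s_l(x_l)|^2>b$. Lemma \ref{compact} gives a limit $s\in\mathcal B_\infty$ with $|s(x)|^2\geq b$, so $\rho_{X,m}(x)\geq b$. This proves the theorem.
\qed

\begin{rmk}
The numbers $\rho_{M_l,m}(x_l)$ are bounded by \eqref{mean}, as in the proof of Lemma \ref{compact}. Since the sequence $x_l\to x$ was arbitrary, $\rho_{X,m}$ is finite and continuous on $X$, and the convergence is uniform on bounded sets.
\end{rmk}

\end{document}
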